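\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Com}{\mathbb{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\lm}{\lambda_{\max}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ket}[1]{|#1\rangle}

\title{Eigenvalues of Anticommutation Graphs and the\\
Ground State Energy of the Sparse SYK Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The sparse Sachdev--Ye--Kitaev Hamiltonian is a sum of $\alpha n$
random monomials of even degree $k$ in $n$ Majorana operators, with
Gaussian or $\pm1$ coefficients. It was proposed as a model with
linearly many terms that retains the low energy behavior of the dense
one. We confirm this for the ground state energy when $k$ is large.
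\\[8pt]
{\bf Theorem:} If $\alpha\ge C\log^8k$, then with high probability as
$n\to\infty$ the largest eigenvalue is
$\bigl(1+O(k^{-1/4}+\alpha^{-1/4}\log^2k)\bigr)\sqrt{2\alpha}\,n/k$.
\\[8pt]
The proof combines a spectral bound, valid for every anticommutation
graph, with an interpolation that replaces the random signs by qubits.
\end{abstract}

\section{Introduction}

Let $\Gamma_1,\ldots,\Gamma_m$ be Hermitian unitary $d\times d$
matrices, any two of which commute or anticommute. Their {\it
anticommutation graph} has vertex set $[m]$, and $ij$ is an edge if
$\Gamma_i\Gamma_j=-\Gamma_j\Gamma_i$. We are interested in the largest
eigenvalue of
$$H=\sum_{i=1}^m g_i\Gamma_i~,$$
where the $g_i$ are independent, and are either all standard Gaussian
or all uniform in $\{\pm1\}$. Since $H$ and $-H$ have the same law,
this is, up to sign, the {\it ground state energy}.

The basic example comes from {\it Majorana operators}. Let $n$ and
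$k\ge4$ be even, and let $\gamma_1,\ldots,\gamma_n$ be pairwise
anticommuting Hermitian unitaries of order $d=2^{n/2}$. For
$U\subset[n]$ let $\gamma_U$ be the ordered product of the $\gamma_v$,
$v\in U$. For a $k$-set $S$ the matrix
$\Gamma_S=\sqrt{-1}^{\,k/2}\gamma_S$ is a Hermitian unitary, and
$$\Gamma_S\gamma_U=(-1)^{|S\cap U|}\gamma_U\Gamma_S~.$$
Thus each $k$-uniform hypergraph $S_1,\ldots,S_m$ on $[n]$ defines a
Hamiltonian $H=\sum_i g_i\Gamma_{S_i}$.

The complete hypergraph gives the {\it Sachdev--Ye--Kitaev (SYK)
model}. For large $k$ its largest eigenvalue was predicted to be
asymptotic to $\sqrt{2mn}/k$ (see \cite{MS}), and this was proved by
Basu, Kothari and Midha \cite{BKM}. In the {\it sparse SYK model} one
takes $m=\lfloor\alpha n\rfloor$ independent uniform $k$-sets, with
$\alpha$ fixed. Xu, Susskind, Su and Swingle \cite{XSSS} and
Garc\'ia-Garc\'ia, Jia, Rosa and Verbaarschot \cite{GJRV} gave
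analytic and numerical evidence that linearly many terms suffice to
reproduce the low energy behavior of the dense model.

The results of \cite{BKM} extend to sparsified Hamiltonians, but to
our knowledge not to those with $m=O(n)$. In that range the
noncommutative Khintchine inequality gives $\E\lm(H)=O(\sqrt{mn})$,
and the theta function bound of Hastings and O'Donnell \cite{HO} gives
$O(\sqrt{mn/k})$. Here we obtain the predicted value.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Fix an
even $k\ge4$ and $\alpha\ge C\log^8k$. Then with probability tending
to $1$ as $n\to\infty$, the sparse SYK Hamiltonian satisfies
$$1-Ck^{-1/4}~\le~\frac{k\,\lm(H)}{\sqrt{2mn}}~\le~
1+C\alpha^{-1/4}\log^2k~.$$
\end{theorem}

One ingredient is a pair of bounds for arbitrary anticommutation
graphs. Let $A$ be the adjacency matrix and $J$ the all ones matrix.
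Inequalities between Hermitian matrices refer to the positive
semidefinite order.

\begin{theorem}\label{spec}
Let $0<p\le 1/2$.
\\ (i) If $A\ge pJ-\lambda I$ then
$$\E\lm(H)\le\sqrt{\frac{2m}{p}}
\left(1+\sqrt{\frac{2\lambda\log d}{m}}\right)^2.$$
(ii) If $\|A-pJ\|\le\lambda$ and $\lambda\ge1$ then, for an absolute
constant $C$,
$$\E\lm(H)\ge\sqrt{\frac{2m}{p}}
\left(1-C\Bigl(\frac{\lambda}{pm}\Bigr)^{1/3}\right).$$
\end{theorem}

A hypergraph is {\it linear} if any two of its edges share at most one
vertex. For these, part (i) requires no randomness in the edges.

\begin{theorem}\label{lin}
For every linear $k$-uniform hypergraph with $m$ edges on $n\ge2k^2$
vertices
$$\E\lm(H)\le\frac{\sqrt{2mn}}{k}\left(1+\sqrt{\frac{kn}{m}}\right)^2.$$
\end{theorem}

\noindent{\bf Remarks:}
\\[4pt]
1. Theorem \ref{lin} yields the correct constant when $\alpha\gg k$.
For smaller $\alpha$ the term $\log d$ dominates. Most of our work
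goes into passing from $k$ to a power of $\log k$.
\\[4pt]
2. Theorem \ref{main} does not cover the case where $\alpha$ stays
bounded as $k\to\infty$. Our lower bound holds for all $\alpha\ge1$,
but we have not proved a matching upper bound there. For general
linear hypergraphs some condition on $\alpha$ is needed: with $\pm1$
coefficients a perfect matching already forces $\E\lm(H)\ge n/k$.
\\[4pt]
3. The operators used for Theorem \ref{spec} obey mixed commutation
relations of the kind studied by Speicher \cite{Sp}. The idea of
locating the SYK spectral edge through such operators and the spectrum
of the matrix of commutation signs is due to \cite{BKM}, and Section
\ref{s:eig} is a two-level variant of their argument. The recursion
between consecutive levels, the comparison of a graph with a Gram
matrix, and the blow-up of vertices into independent sets are used
here as in the work of Aharoni, Berger and Meshulam \cite{ABM} on flag
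complexes.
\medskip

Section \ref{s:pre} lists the inequalities that we quote. Theorems
\ref{spec} and \ref{lin} are established in Section \ref{s:eig}. In
Section \ref{s:rep} we show that a random sign can be exchanged for a
qubit at small cost, provided that the corresponding $\Gamma_i$ nearly
orthogonalizes the Gibbs state. Section \ref{s:ran} shows that either
this holds for a random edge or the temperature can be raised cheaply,
and deduces Theorem \ref{main}.

\section{Analytic Preliminaries}\label{s:pre}

The letter $C$ denotes absolute constants that may change from line to
line. Let $\|\cdot\|$ be the operator norm and $\|\cdot\|_r$ the
Schatten norm, and let $\ip{X}{Y}=\Tr X^*Y$. We use H\"older's
inequality for these norms freely. For positive definite $P,Q$ and
$0<t\le1$, complex interpolation applied to $z\mapsto P^zVQ^z$ gives
\begin{equation}\label{interp}
\|P^tVQ^t\|_{2/t}\le\|V\|^{1-t}\|PVQ\|_2^t~.
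\end{equation}
The inequality of Ball, Carlen and Lieb \cite{BCL} states that for
$r\ge2$
\begin{equation}\label{bcl}
\|X+Y\|_r^2+\|X-Y\|_r^2\le2\|X\|_r^2+2(r-1)\|Y\|_r^2~.
\end{equation}
Ben-Aroya, Regev and de Wolf \cite{BRW} proved that a matrix valued
function $f(x)=\sum_U\hat f(U)\prod_{v\in U}x_v$ on $\{\pm1\}^n$
satisfies, for $1\le r\le2$,
\begin{equation}\label{hyp}
\sum_U(r-1)^{|U|}\|\hat f(U)\|_r^2\le
\bigl(\E_x\|f(x)\|_r^r\bigr)^{2/r}.
\end{equation}
For positive definite density matrices, monotonicity of the R\'enyi
divergences gives
\begin{equation}\label{hel}
\|\rho^{1/2}-\sigma^{1/2}\|_2^2\le-2\log\Tr\rho^{1/2}\sigma^{1/2}
\le\Tr\rho(\log\rho-\log\sigma)~.
\end{equation}

Let $s$ be uniform in $\{\pm1\}^m$. By Bonami's inequality, a Hilbert
space valued polynomial $\Psi$ of degree at most $L$ satisfies
$\E\|\Psi(s)\|^4\le9^L(\E\|\Psi(s)\|^2)^2$. By Talagrand's inequality,
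a convex $\sigma$-Lipschitz function $f$ on $\mathbb{R}^m$ satisfies
$\E e^{t(f(s)-\E f)}\le e^{Ct^2\sigma^2}$. For both facts, and for the
symmetrization and contraction inequalities, see \cite{BLM}. We also
need a form of the Grothendieck--Pietsch factorization (see
\cite{LLV}).

\begin{proposition}\label{gp}
Let $b_1,\ldots,b_m\in\mathbb{R}^n$ and
$Y=\max_{x\in\{\pm1\}^m}\|\sum_ix_ib_i\|$. For every $\delta>0$ there
is a subfamily of at least $(1-\delta)m$ vectors whose Gram matrix has
norm at most $4Y^2/(\delta m)$.
\end{proposition}

Finally, by Jensen's inequality, deleting terms from $H$ does not
increase $\E\lm(H)$.

\section{Eigenvalues and Energy}\label{s:eig}

Let $\ket0,\ket1$ be the standard basis of $\Com^2$, and put
$B=\ket0\langle1|$, $X=B+B^*$ and $P=B^*B$. A subscript $i$ indicates
action on the $i$-th factor of $(\Com^2)^{\otimes m}$. Fix weights
$0\le w_i\le R$ and let $W=\sum_iw_i^2$. On
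$(\Com^2)^{\otimes m}\otimes\Com^d$, or on its tensor product with any
auxiliary space, define
$$a_i=B_i\Gamma_i~,\qquad\partial=\sum_iw_ia_i~,\qquad N=\sum_iP_i~.$$
Then $\partial+\partial^*=\sum_iw_iX_i\Gamma_i$. The eigenspace $N=j$
is called {\it level} $j$, and $\partial$ maps it to level $j-1$. For
a vector $\phi$ write $\phi_i=w_ia_i\phi$.

\begin{claim}\label{ident}
$$\|\partial^*\phi\|^2=W\|\phi\|^2+\|\partial\phi\|^2
-2\sum_{i,j}(A+I)_{ij}\ip{\phi_i}{\phi_j}~.$$
\end{claim}
\begin{proof}
We have $a_ia_i^*=1-a_i^*a_i$, and $a_ia_j^*=(1-2A_{ij})a_j^*a_i$ for
$i\ne j$. Multiply by $w_iw_j$ and sum over all pairs.
\end{proof}

\begin{claim}\label{energy}
Suppose that $A\ge pJ-\lambda I$ on the indices with $w_i\neq0$, where
$0<p\le1/2$ and $\lambda\ge0$. Then every unit vector $\Psi$ satisfies
$$\ip{\Psi}{(\partial+\partial^*)\Psi}\le
\sqrt{\frac2p\Bigl(W+2\lambda R^2\ip{\Psi}{N\Psi}\Bigr)}~.$$
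\end{claim}
\begin{proof}
Let $\nu_j$ be the norm of $\partial^*\partial$ on level $j$. Then
$\nu_0=0$, and $\nu_{j+1}$ is the norm of $\partial\partial^*$ on
level $j$. A unit vector $\phi$ of level $j$ has
$\sum_i\phi_i=\partial\phi$ and $\sum_i\|\phi_i\|^2\le R^2j$. Claim
\ref{ident} therefore gives
$$\nu_{j+1}\le W+(1-2p)\nu_j+2\lambda R^2j~.$$
By induction $\nu_j\le(W+2\lambda R^2j)/(2p)$, that is,
$\partial^*\partial\le(W+2\lambda R^2N)/(2p)$. It remains to note that
$\ip{\Psi}{(\partial+\partial^*)\Psi}\le2\|\partial\Psi\|$.
\end{proof}

We apply this to Gibbs states. For $0\le t\le m$ and signs
$s=(s_{t+1},\ldots,s_m)$ consider the operator
\begin{equation}\label{hybrid}
K_t=\sum_{i\le t}(w_iX_i\Gamma_i-P_i)+\sum_{i>t}s_iw_i\Gamma_i
\end{equation}
on $(\Com^2)^{\otimes t}\otimes\Com^d$. For a Hermitian $K$ on this
space let
$$f_\beta(K)=\frac1\beta\log\Bigl(\frac1d\Tr e^{\beta K}\Bigr)~.$$
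Observe that $\lm(K)\le f_\beta(K)+\beta^{-1}\log d$.

\begin{claim}\label{gibbs}
There are a unit vector $\Psi$ and $\ell,\ell'\ge0$ such that
$\ip{\Psi}{N\Psi}=\ell+\ell'$ and
$$\E_sf_\beta(K_t)\le\ip{\Psi}{(\partial+\partial^*)\Psi}
-\frac\ell2+\frac t\beta e^{-\beta/2},\qquad
\ell'\le\frac\beta2\,\E_s\lm\Bigl(\sum_{i>t}s_iw_i\Gamma_i\Bigr).$$
If $t=0$ then $\ell=0$.
\end{claim}
\begin{proof}
Let $\rho_s=e^{\beta K_t}/\Tr e^{\beta K_t}$. Let $\ket s$ be the
tensor product of the vectors $(\ket0+s_i\ket1)/\sqrt2$ over $i>t$,
and put
$$\Psi=2^{-(m-t)/2}\sum_s\ket s\otimes\rho_s^{1/2}~.$$
Here $\rho_s^{1/2}$ is a vector in the space of matrices, on which
operators act from the left. Let $\ell$ and $\ell'$ be the sums of
$\ip{\Psi}{P_i\Psi}$ over $i\le t$ and over $i>t$. With $S$ denoting
the von Neumann entropy,
$$\E_sf_\beta(K_t)=\ip{\Psi}{(\partial+\partial^*)\Psi}-\ell
+\beta^{-1}\bigl(\E_sS(\rho_s)-\log d\bigr)~.$$
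The entropy of a qubit state $\sigma$ is at most
$\frac\beta2\Tr\sigma P+\log(1+e^{-\beta/2})$. The first inequality
now follows from subadditivity of entropy.

For $i>t$ let $s^i$ be $s$ with the $i$-th sign reversed. Apply
(\ref{hel}), noting that the normalizing constants cancel on
averaging:
$$\ip{\Psi}{P_i\Psi}=\frac14\E_s\|\rho_s^{1/2}-\rho_{s^i}^{1/2}\|_2^2
\le\frac\beta2\,\E_s\Tr(\rho_s\,s_iw_i\Gamma_i)~.$$
Summation over $i>t$ gives the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spec}]
It is enough to treat $\pm1$ coefficients. Indeed, repeating each
$\Gamma_i$ $r$ times replaces $A-pJ$ by $(A-pJ)\otimes J_r$, and hence
$(m,\lambda)$ by $(rm,r\lambda)$. Dividing the resulting bounds by
$\sqrt r$ and letting $r\to\infty$ gives the Gaussian case, by the
central limit theorem. So let all $w_i=1$, and write $M=\E\lm(H)$ and
$E=\sqrt{2m/p}$.

(i) Claims \ref{energy} and \ref{gibbs} with $t=0$ give
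$$M-\frac{\log d}{\beta}\le E\sqrt{1+\frac{\lambda\beta M}{m}}
\le E+\frac{\lambda\beta EM}{2m}~.$$
Optimizing $\beta$ shows that $x=M/E$ satisfies $x\le1+\sqrt{xy}$,
where $y=2\lambda\log d/m$. Hence $\sqrt x\le1+\sqrt y$.

(ii) We may assume that $\eta=\lambda/(pm)$ is small. Let
$L=\lfloor\eta^{-1/3}/p\rfloor$. Starting from a unit vector $\psi_0$
of level $0$ and $h_0=0$, define
$$h_{j+1}=\|\partial^*\psi_j\|~,\qquad
\psi_{j+1}=\partial^*\psi_j/h_{j+1}~.$$
Since $\|\partial\psi_j\|\ge h_j$ and $A+I\le pJ+2\lambda I$, Claim
\ref{ident} gives $h_{j+1}^2\ge m+(1-2p)h_j^2-4\lambda j$. Thus the
$\psi_j$ are well defined for $j\le L$, and
$$h_j^2\ge\frac m{2p}(1-4\eta^{2/3})\bigl(1-(1-2p)^j\bigr)~.$$
For $\Psi=(L+1)^{-1/2}\sum_{j=0}^L\psi_j$ we obtain
\begin{equation}\label{trial}
\ip{\Psi}{(\partial+\partial^*)\Psi}=\frac2{L+1}\sum_{j=0}^Lh_j
\ge E(1-C\eta^{1/3})~.
\end{equation}
Identify $\ket0,\ket1$ in the $i$-th factor with the functions
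$1,s_i$. Then $\Psi$ is a $\Com^d$ valued polynomial of degree at most
$L$, and $\partial+\partial^*$ is multiplication by
$H(s)=\sum_is_i\Gamma_i$. So the left side of (\ref{trial}) is at most
$\E\,qf$, where $q(s)=\|\Psi(s)\|^2$ and $f(s)=\lm(H(s))$.

We bound the Lipschitz constant of the convex function $f$ as in
\cite{HO}. For a unit vector $v$ let $x_i=\ip{v}{\Gamma_iv}$ and
$y_i=x_i\Gamma_iv$. The real part of $\ip{y_i}{y_j}$ vanishes on
edges, so
$$0=\sum_{i,j}A_{ij}\ip{y_i}{y_j}\ge
p\Bigl\|\sum_iy_i\Bigr\|^2-\lambda\|x\|^2\ge
p\|x\|^4-\lambda\|x\|^2~.$$
Hence $f$ is $\sqrt{\lambda/p}$-Lipschitz. As $\E q=1$ and
$\E q^2\le9^L$, Jensen's inequality and Cauchy--Schwarz give, for
$z>0$,
$$z(\E\,qf-M)\le\log\E\,qe^{z(f-M)}\le L\log3+Cz^2\lambda/p~.$$
Therefore $\E\,qf-M\le C\sqrt{L\lambda/p}\le C\eta^{1/3}E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lin}]
Let $p=k^2/n$ and $b_i={\bf 1}_{S_i}-\frac kn{\bf 1}\in\mathbb{R}^n$.
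By linearity
\begin{equation}\label{gram}
A-pJ=\bigl(\ip{b_i}{b_j}\bigr)_{i,j}-kI\ge-kI~.
\end{equation}
Apply Theorem \ref{spec}(i) with $\lambda=k$, using $2\log d\le n$.
\end{proof}

\section{Replacing a Sign by a Qubit}\label{s:rep}

The penalties $-P_i$ in (\ref{hybrid}) will absorb the error term of
Claim \ref{energy}. We now estimate the cost of introducing one of
them.

Let $K$ be Hermitian and let $\Gamma$ be a Hermitian unitary on the
same space. Let $V=g\Gamma$, where $|g|\le R$ and $R\ge1$. Denote by
$\rho$ and $\omega$ the density matrices proportional to $e^{\beta K}$
and $e^{\beta(K+V)}$, and put
$$\widehat K=I\otimes K+X\otimes V-P\otimes I~.$$
Its spectrum does not depend on the sign of $g$. Since $P\le I$,
\begin{equation}\label{triv}
f_\beta(K+V)\le f_\beta(\widehat K)+1~.
\end{equation}

\begin{proposition}\label{step}
Let $\beta\ge8$ and $0<\tau\le c/R$, where $c$ is a small absolute
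constant. Let $u=\Tr\omega V$ and
$\zeta=(\Tr\rho^{1/2}\Gamma\rho^{1/2}\Gamma)^{2\tau/\beta}$. Then
$$f_\beta(K+V)\le f_\beta(\widehat K)+CR\tau u+C'R(\zeta+e^{-\beta})$$
for absolute constants $C,C'$.
\end{proposition}

Note that the first error term is proportional to the energy $u$
carried by $V$. For the proof let
$$\varphi(a)=\Tr\bigl(V\omega^{a/\beta}V\omega^{1-a/\beta}\bigr),\qquad
\chi=\int_0^\tau\varphi(a)\,da,\qquad
\delta=R(\tau\chi+\zeta+e^{-\beta})~.$$
In an eigenbasis of $\omega$ one sees that $\varphi$ is nonnegative,
convex and symmetric about $\beta/2$. It is therefore nonincreasing on
$[0,\beta/2]$. Put $x(a)=e\,(\varphi(a)^{1/2}+Re^{-\beta})$. By
Cauchy--Schwarz
\begin{equation}\label{xint}
\Bigl(\int_0^\tau x(a)\,da\Bigr)^2\le C\delta/R~.
\end{equation}

\begin{claim}\label{near2}
If $0\le a\le1$ and $1-1/\beta\le t\le1$ then
$$\|\omega^{a/\beta}V\omega^{t/2-a/\beta}\|_{2/t}\le x(a)~.$$
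\end{claim}
\begin{proof}
By (\ref{interp}) the norm is at most $R^{1-t}\varphi(2a/t)^{t/2}$.
As $a\le2a/t\le\beta/2$, this is at most $Ry^t$, where
$y=\varphi(a)^{1/2}/R+e^{-\beta}$. Finally
$y^{t-1}\le e^{\beta(1-t)}\le e$.
\end{proof}

The next claim says that $u$ is accounted for by the response to $V$
during the short time $\tau$.

\begin{claim}\label{resp}
$|u-2\chi|\le C\delta$.
\end{claim}
\begin{proof}
Let $Z=\Tr e^{\beta K}$, $Z'=\Tr e^{\beta(K+V)}$ and
$$G=\frac1{Z'}\Tr\bigl(e^{\tau K}Ve^{\tau K}e^{(\beta-2\tau)(K+V)}\bigr).$$
We have $Z/Z'\le e^{\beta R}$. By H\"older's inequality, and by
(\ref{interp}) with $P=Q=\rho^{1/4}$ and $t=4\tau/\beta$,
$$|G|\le(Z/Z')^{2\tau/\beta}
\|\rho^{\tau/\beta}V\rho^{\tau/\beta}\|_{\beta/(2\tau)}
\le e^{2\tau R}R\zeta\le C\delta~.$$
Now expand both factors $e^{\tau K}=e^{\tau(K+V)-\tau V}$ in Dyson
series. This gives
$$G=\sum_{r\ge0}(-1)^r\sum_{j=0}^r\int
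\Tr\bigl(V\omega^{a_1/\beta}V\cdots\omega^{a_r/\beta}V
\omega^{1-(a_1+\cdots+a_r)/\beta}\bigr)\,da~,$$
where the integral is over $a_i\ge0$ with $a_1+\cdots+a_j\le\tau$ and
$a_{j+1}+\cdots+a_r\le\tau$. The terms with $r\le1$ add up to
$u-2\chi$.

For $r\ge2$ let $t=1-(a_2+\cdots+a_{r-1})/\beta\ge1-1/\beta$. The
integrand equals
$$\Tr\Bigl[\bigl(\omega^{t/2-a_1/\beta}V\omega^{a_1/\beta}\bigr)\,
V\omega^{a_2/\beta}\cdots\omega^{a_{r-1}/\beta}V\,
\bigl(\omega^{a_r/\beta}V\omega^{t/2-a_r/\beta}\bigr)\Bigr],$$
with $r-1$ factors $V$ in the middle. Since
$\|\omega^{a/\beta}\|_{\beta/a}=1$, H\"older's inequality and Claim
\ref{near2} bound its modulus by $R^{r-1}x(a_1)x(a_r)$. By
(\ref{xint}), the terms with $r\ge2$ have total modulus at most
$$\sum_{r\ge2}(r+1)R^{r-1}\tau^{r-2}\cdot C\delta/R\le C\delta~.
\qedhere$$
\end{proof}

\begin{claim}\label{var}
$f_\beta(K+V)\le f_\beta(\widehat K)+C\delta$.
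\end{claim}
\begin{proof}
By (\ref{triv}) we may assume that $\delta$ is small. Consider the
self-adjoint operators
$$L\xi=(K+V)\xi-\xi(K+V)~,\qquad
\widehat L\,\Xi=\widehat K\,\Xi-\Xi\,(K+V)$$
on square and on rectangular matrices respectively. Let
$\psi=\omega^{1/2}$ and
$$\phi=\int_0^\tau e^{aL}(V\psi)\,da
=\int_0^\tau\omega^{a/\beta}V\omega^{1/2-a/\beta}\,da~.$$
Then $L\psi=0$ and $L\phi=e^{\tau L}(V\psi)-V\psi$. Using
$\ip{V\psi}{e^{aL}(V\psi)}=\varphi(a)$ we get
$$\ip{\psi}{\phi}=\tau u,\qquad\ip{\phi}{V\psi}=\chi,\qquad
\|\phi\|_2^2\le\tau\chi,\qquad\ip{\phi}{L\phi}\ge-\chi~.$$
Put $\Xi=\ket0\otimes(\psi-\phi)+\ket1\otimes\phi$. Its components in
the eigenbasis of $X$ are $\psi/\sqrt2$ and $(\psi-2\phi)/\sqrt2$.
Hence, by Claim \ref{resp},
\begin{align*}
\ip{\Xi}{\widehat L\,\Xi}
&=\tfrac12\ip{\psi-2\phi}{(L-2V)(\psi-2\phi)}-\|\phi\|_2^2\\
&\ge2\chi-u-(4R+1)\tau\chi~\ge~-C\delta~.
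\end{align*}
Also $\|\Xi\|_2^2\ge1-2\tau u$.

Let $t=1-1/\beta$ and $Y=\Xi\,\omega^{-1/(2\beta)}$. From
$e^{\widehat L}\ge1+\widehat L$ and H\"older's inequality,
\begin{equation}\label{low}
1-2\tau u-C\delta\le\Tr\bigl(\Xi^*e^{\widehat K}\Xi\,e^{-(K+V)}\bigr)
\le e^{f_\beta(\widehat K)-f_\beta(K+V)}\|Y\|_{2/t}^2~.
\end{equation}
Write $Y=Y_0+Y_1$ with $Y_0=\ket0\otimes\omega^{t/2}$. Then
$\|Y_0\|_{2/t}=1$, while $\|Y_1\|_{2/t}^2\le C\delta$ by Claim
\ref{near2} and (\ref{xint}). The matrix $\ket0\otimes\omega^{1-t/2}$
has dual norm $1$, and pairing with it shows that
$\|Y_0-Y_1\|_{2/t}\ge1+\tau u$. Thus (\ref{bcl}) gives
$$\|Y\|_{2/t}^2\le2+C\delta-(1+\tau u)^2\le1-2\tau u+C\delta~.$$
Substitute this in (\ref{low}) and take logarithms, using
$|\tau u|\le c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
Since $R\tau\le c$, Claim \ref{resp} implies
$\chi\le u+CR(\zeta+e^{-\beta})$. Therefore
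$\delta\le R\tau u+CR(\zeta+e^{-\beta})$, and Claim \ref{var} applies.
\end{proof}

\section{The Energy of a Sparse Random Hypergraph}\label{s:ran}

Throughout this section $k$ and $\alpha$ are fixed, and $O(\cdot)$ and
$o(\cdot)$ refer to $n\to\infty$. We first show that $\zeta$ is small
for a random edge whenever raising the temperature is expensive.

\begin{claim}\label{noise}
Fix $\beta,\kappa>0$. Let $K$ be a Hermitian operator on
$(\Com^2)^{\otimes t}\otimes\Com^d$ such that
$f_\beta(K)-f_{2\beta/3}(K)\ge\kappa n$, and let
$\rho=e^{\beta K}/\Tr e^{\beta K}$. For a uniform $k$-set $S$
$$\E_S\Tr\bigl(\rho^{1/2}\Gamma_S\rho^{1/2}\Gamma_S\bigr)
\le e^{-\beta\kappa k}+o(1)~,$$
uniformly in $K$ and $t$.
\end{claim}
\begin{proof}
Write $\rho^{1/2}=d^{-1/2}\sum_{U\subset[n]}M_U\otimes\gamma_U$. The
numbers $\pi(U)=\|M_U\|_2^2$ add up to $1$, and the expectation in
question is
\begin{equation}\label{size}
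\sum_U\pi(U)\,\E_S(-1)^{|S\cap U|}
=\sum_U\pi(U)\Bigl(1-\frac{2|U|}n\Bigr)^k+O(1/n)~.
\end{equation}
For $x\in\{\pm1\}^n$ the substitution $\gamma_v\mapsto x_v\gamma_v$ is
a unitary conjugation, so it preserves Schatten norms. Apply
(\ref{hyp}) with $r=4/3$ to the resulting function of $x$. Since
$\|M_U\|_2\le\|M_U\|_{4/3}$ and $\|\gamma_U\|_{4/3}=d^{3/4}$, we obtain
$$\sum_U3^{-|U|}\pi(U)\le d^{-1/2}\bigl(\Tr\rho^{2/3}\bigr)^{3/2}
=e^{-\beta(f_\beta(K)-f_{2\beta/3}(K))}\le e^{-\beta\kappa n}~.$$
The same argument for $\gamma_{[n]}\rho^{1/2}$ gives this bound with
$n-|U|$ in place of $|U|$. As $\log3<2$, the sets with
$\min(|U|,n-|U|)\le\beta\kappa n/2$ have total weight $o(1)$. For all
other sets the power in (\ref{size}) is at most $e^{-\beta\kappa k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $p=k^2/n$ and $E=\sqrt{2mn}/k$. By the Efron--Stein inequality the
variance of $\lm(H)$ is $O(n)$, so it suffices to estimate its mean.
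Call an edge {\it bad} if it shares at least two vertices with another
edge. The expected number of bad edges is $O(1)$, and the other edges
satisfy (\ref{gram}).

\medskip\noindent{\it The lower bound.} We may assume that $k$ is
large. The vectors $b_i$ of (\ref{gram}) are independent and centered,
with $\|b_i\|^2\le k$ and covariance at most $(k/n)I$. By
symmetrization and contraction, the quantity
$Y=\max_{\|y\|=1}\sum_i|\ip{b_i}{y}|$ of Proposition \ref{gp}
satisfies
$$\E Y\le m\sqrt{k/n}+2\sqrt{mk}\le3\sqrt{\alpha mk}~.$$
Apply that proposition with $\delta=k^{-1/4}$, and discard the bad
edges from the resulting subfamily. With probability $1-o(1)$ there
remain $m'\ge(1-2\delta)m$ edges. On them
$\|A-pJ\|\le\lambda:=k+4Y^2/(\delta m)$. By Jensen's inequality
$$\E\Bigl(\frac{\lambda}{pm}\Bigr)^{1/3}\le C(\delta k)^{-1/3}
=Ck^{-1/4}~.$$
Theorem \ref{spec}(ii) for these $m'$ terms gives
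$\E\lm(H)\ge(1-Ck^{-1/4})E$.

\medskip\noindent{\it The upper bound.} If $\alpha\ge k^2$, apply
Theorem \ref{lin} to the edges that are not bad. Suppose then that
$\alpha\le k^2$. Put $\varepsilon=\alpha^{-1/4}\log^2k$. This is
smaller than any prescribed absolute constant, provided the constant
in the theorem is large. Note that $m/k^3\le C\varepsilon E$. Set
$$R=4\sqrt{\log k}~,\qquad\tau=\alpha^{-1/4}~,\qquad
\kappa=\frac{2\log k}{\tau k}~.$$
Let $s_i$ be the sign of $g_i$. Let $w_i=|g_i|$ if $|g_i|\le R$, and
$w_i=0$ otherwise. With $K_t$ as in (\ref{hybrid}), write
$$M=\E\lm(K_0)~,\qquad F(t,\beta)=\E f_\beta(K_t)~,$$
where the expectations are over edges, weights and signs. Then
\begin{equation}\label{start}
\E\lm(H)\le M+m/k^8~,\qquad M\le F(0,k^3)+n/k^3~.
\end{equation}

We construct a deterministic sequence of pairs $(t,\beta)$, beginning
with $(0,k^3)$. Stop if $t=m$ or $\beta\le12\log k$. Otherwise, if
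$F(t,\beta)-F(t,2\beta/3)<2\kappa n$ move to $(t,2\beta/3)$, and if
not move to $(t+1,\beta)$. At all times $\beta\ge8\log k$, and $\beta$
belongs to a finite set that does not depend on $n$.

There are at most $8\log k$ moves of the first kind. Together they
decrease $F$ by at most $16\kappa n\log k\le C\varepsilon E$.

Consider a move of the second kind. Write $K_t=K+V$, where
$V=s_{t+1}w_{t+1}\Gamma_{S_{t+1}}$. Then $K$ is independent of
$S_{t+1}$, and $\widehat K$ is unitarily equivalent to $K_{t+1}$.
Resampling or deleting one term changes $f_\beta$ and $f_{2\beta/3}$
by at most $2R$. So by the Efron--Stein inequality, $K$ satisfies the
hypothesis of Claim \ref{noise} with probability $1-o(1)$, uniformly
in $t$. By Jensen's inequality
$$\E\zeta\le e^{-2\tau\kappa k}+o(1)=k^{-4}+o(1)~.$$
The last $m-t$ terms of $K_t$ are exchangeable, hence
$$\E u=\frac1{m-t}\,\E\Tr\Bigl(\omega\sum_{i>t}s_iw_i\Gamma_{S_i}\Bigr)
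\le\frac M{m-t}~.$$
Proposition \ref{step} now gives
$$F(t,\beta)-F(t+1,\beta)\le\frac{CR\tau M}{m-t}+\frac C{k^3}+o(1)~.$$
Use this when $m-t\ge m/k^3$, and use (\ref{triv}) otherwise. The
moves of the second kind then decrease $F$ by at most
$$CR\tau M\log k+Cm/k^3+o(n)\le C\varepsilon(E+M)+o(n)~.$$

It remains to bound $F$ at the final pair $(t,\beta)$. Take
$\Psi,\ell,\ell'$ from Claim \ref{gibbs}. Apply Claim \ref{energy}
with $\lambda=k$, after setting the weights of the bad edges to zero.
This changes the expected energy by $O(1)$. Since $\E W\le m$,
concavity of the square root yields
$$F(t,\beta)\le E+\theta\,\E(\ell+\ell')-\frac12\E\ell
+\frac m{k^4}+O(1)~,\qquad
\theta=\frac{EkR^2}m=R^2\sqrt{\frac{2n}m}~.$$
Here $\theta\le1/2$, so the terms involving $\ell$ may be dropped. If
$t=m$ then $\ell'=0$. Otherwise $\beta\le12\log k$, and
$\theta\,\E\ell'\le\theta\beta M/2\le C\varepsilon M$.

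Together with (\ref{start}), these estimates give
$$M\le E+C\varepsilon(E+M)+o(n)~.$$
As $\varepsilon$ is small, $\E\lm(H)\le(1+C\varepsilon)E$ for all
large $n$.
\end{proof}

\end{document}
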